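\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\theoremstyle{plain}
\newtheorem{Condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}{Remark}

\begin{document}
\begin{frontmatter}
\title{A pathwise theory of affine Volterra processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Affine Volterra processes with singular kernels are constructed as weak solutions, and for the rough Heston equation pathwise uniqueness is now known to fail. We show that it is restored when the noise runs on the clock of the process. For strictly increasing inputs, the resulting time--change equation has exactly one solution for \emph{every} admissible driving path, however irregular, and this solution depends continuously on the path. If the inputs increase at a rate bounded from below, the inverse clock is a Lipschitz function of the path, with a constant that does not depend on the kernel. It follows that affine Volterra processes with jumps on $\R^m_+$, with diagonal completely monotone kernels, are functions of independent L\'evy processes. No square integrability is required. We also find the exact condition on the kernel and the jumps under which these processes have trajectories, and a scheme for the rough Heston model whose pathwise rate does not depend on the Hurst index.
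\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
An affine process $X$ with state space $\R^m_+$ has two classical descriptions. The analytic one expresses its Laplace transform through Riccati equations \cite{DFS}. The pathwise one, which goes back to Lamperti \cite{Lam}, reads
\begin{equation}\label{eq:classical}
X_t=x+w_0(t)+\sum_{k=1}^m w_k\Big(\int_0^tX^k_s\,\dd s\Big),
\end{equation}
where $w_0,\dots,w_m$ are independent L\'evy processes. Equation \eqref{eq:classical} determines $X$ as a function of the paths $w_k$, see \cite{Kal,CPU1,CPU2}. It provides couplings, comparison results and simulation methods that a transform formula does not give.

The analytic description has been carried over to stochastic Volterra equations
\begin{equation}\label{eq:SVE}
X_t=g_0(t)+\int_0^tK(t-s)\,\dd Z_s,
\end{equation}
where the differential characteristics of the semimartingale $Z$ are affine in $X$. This was done in \cite{ALP} for continuous $Z$ and by Bondi, Livieri and Pulido \cite{BLP} in the presence of jumps. In \cite{BLP} the kernel and the jumps are square integrable, and uniqueness in law rests on a martingale property which is verified for $m=1$. Abi Jaber \cite{AJ} allows locally integrable kernels when $m=1$, and Cuchiero and Teichmann \cite{CT} work with infinite--dimensional lifts. All these solutions are weak.

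The leading example is the variance of the rough Heston model \cite{ER},
\begin{equation}\label{eq:RH}
X_t=x_0+\int_0^t\frac{(t-s)^{H-1/2}}{\Gamma(H+1/2)}\Big((\theta+bX_s)\,\dd s+\sigma\sqrt{X_s}\,\dd W_s\Big),\qquad 0<H<\tfrac12 .
\end{equation}
The pathwise uniqueness theorem of Mytnik and Salisbury \cite{MS} stops short of the square root. Huber \cite{Hub} and Neuman \cite{Neu} have recently shown that pathwise uniqueness in fact fails for \eqref{eq:RH}; see also \cite{XZ}. This closes the usual route to strong solutions and to strong approximations. The purpose of this paper is to show that the description \eqref{eq:classical} survives, in a very robust form.

Let us describe the setting and the results. Suppose that $K=\mathrm{diag}(K_1,\dots,K_m)$, where each $K_i$ is locally integrable and, for instance, completely monotone. Write $\int_0^tg_0^i(s)\,\dd s=(K_i\ast\Theta_i)(t)$ with a nondecreasing \emph{input} $\Theta_i$. In terms of the \emph{clock} $Y_t=\int_0^tX_s\,\dd s$, the analogue of \eqref{eq:classical} is
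\begin{equation}\label{eq:TC}
Y^i_t=\int_0^tK_i(t-s)\Big(\Theta_i(s)+\sum_{k=1}^mw^i_k(Y^k_s)\Big)\dd s,\qquad i=1,\dots,m,
\end{equation}
where $w_0$ has been absorbed in $\Theta$. We regard \eqref{eq:TC} as a deterministic equation. The \emph{driver} $w$ is a family of c\`adl\`ag paths without negative jumps and with a linear upper bound, and $w^i_k$ is nondecreasing for $i\neq k$. No modulus of continuity is assumed.

Section \ref{sec:prelim} establishes a comparison principle for \eqref{eq:TC}. From it we deduce in Section \ref{sec:map} the first main result, Theorem \ref{t:main}. If the inputs are strictly increasing, then \eqref{eq:TC} has exactly one solution for every driver. If they increase at rate at least $\theta>0$, then the times at which $Y^i$ passes a level $y$, for two drivers $w$ and $\widetilde w$, satisfy
\begin{equation}\label{eq:Lip}
\big|\tau_i(y)-\widetilde\tau_i(y)\big|\le\frac1\theta\,\max_j\sum_{k=1}^m\big\|w^j_k-\widetilde w^j_k\big\|_\infty .
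\end{equation}
The kernel does not appear in this bound. The solution is also jointly continuous in the kernel, the input and the driver, the last in the Skorokhod topology.

The second main result, Theorem \ref{t:levy} in Section \ref{sec:levy}, identifies the solutions driven by L\'evy paths with the affine Volterra processes having the above kernels and inputs. It gives strong existence and pathwise uniqueness for the time--change equation, and uniqueness in law for \eqref{eq:SVE}, in every dimension and with only a first moment for the large jumps. No Riccati equation is used.

Section \ref{sec:traj} deals with the interplay between jumps and singularities of the kernel which is stressed in \cite{BLP}. By Theorem \ref{t:traj}, the clock $Y^i$ has a derivative $X^i$ solving \eqref{eq:SVE} if
\begin{equation}\label{eq:crit}
\int_0^T\Psi_i\big(K_i(t)\big)\,\dd t<\infty,\qquad T>0,
\end{equation}
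where $\Psi_i$ is the Laplace exponent of the centered process $w^i_i$. Otherwise $Y^i$ is almost surely singular. Thus \eqref{eq:crit} is the exact form of the usual assumption $K\in L^2_\loc$.

In Section \ref{sec:example} we return to \eqref{eq:RH}. We give an explicit scheme whose clock converges almost surely with order $1/2$, up to a logarithm, for every $H\in(-1/2,1/2)$. For comparison, the Euler scheme has strong order $H$ when the coefficients are Lipschitz \cite{RTY}. We also show that the inverse clock is a convex function of the Brownian path. \ref{ap} collects two standard facts on time changes.

The closest earlier results concern $K\equiv1$, when \eqref{eq:TC} is an ordinary differential equation. Uniqueness for irregular drivers and strictly increasing inputs is then due to Caballero, P\'erez Garmendia and Uribe Bravo \cite{CPU1,CPU2}, and McCrickerd \cite{McC} built a pathwise approach to the classical Heston model on such equations. For singular kernels the time--changed form of \eqref{eq:SVE} appears, in the weak sense, in \cite{JR,AJ}, and it underlies the scheme of \cite{AA}. Comparing a solution with its own translates is the sliding method \cite{BN}; for Volterra equations with monotone nonlinearities see \cite{BO}. Identifying two ordered solutions through their laws is a classical device, cf.\ \cite[Chapter 6]{EK}. Without jumps, the loss of regularity of the clock for $H\le0$ is studied in \cite{DF,JR,Zit}. To our knowledge, pathwise well--posedness of \eqref{eq:TC} with a singular kernel is new even for $m=1$ and a Brownian driver.
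\\[2ex]
\noindent\textbf{Notation:} Inequalities between vectors, strict or not, hold in every coordinate, and $|\cdot|$ is the $\ell^1$ norm. Functions of time are extended by zero to the left of their domain, so that $\Theta_i(0-)=0$, and $\ast$ is convolution on $\R$. We put $\bar K=1\ast K$, that is, $\bar K(t)=\int_0^tK(s)\,\dd s$. For drivers we use the convention $w^i_k(0-)=w^i_k(0)$.

\section{Preliminaries}\label{sec:prelim}
Throughout the paper, each kernel $K_i$ satisfies the following condition.
\begin{Condition}\label{c:K}
The kernel $K$ is nonnegative and locally integrable, and $K\ast L=1$ a.e.\ on $\R_+$ for a measure $L(\dd r)=\ell_0\delta_0(\dd r)+\ell(r)\,\dd r$, where $\ell_0\ge0$ and $\ell$ is nonnegative, nonincreasing and locally integrable.
\end{Condition}
This holds for every nonzero, locally integrable, completely monotone kernel \cite[Theorem 5.4, Chapter 5]{GLS}, and for the kernels in \cite[Section 5]{BLP}. Since $(\bar K\ast L)(t)=t$, we have $\bar K(t)>0$ for $t>0$.
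\begin{Condition}\label{c:w}
Each $\Theta_i\colon\R_+\to\R_+$ is nondecreasing and right--continuous. Each $w^i_k\colon\R_+\to\R$ is c\`adl\`ag, has no negative jumps, and satisfies $w^i_k(0)\ge0$ and $w^i_k(y)\le C(1+y)$ for some constant $C$. For $i\ne k$ the function $w^i_k$ is nondecreasing.
\end{Condition}
Such inputs cover both classes of curves $g_0$ in \cite[Section 5]{BLP}. A nonnegative nondecreasing $g_0$ corresponds to $\Theta=L\ast g_0$, and $g_0=x_0+K\ast\vartheta$ with $x_0,\vartheta\ge0$ corresponds to $\Theta(t)=x_0L([0,t])+\int_0^t\vartheta(s)\,\dd s$.

For $y\in\R_+^m$ we set
\[
F_i(y)=\sum_{k=1}^mw^i_k(y_k),\qquad F^-_i(y)=\sum_{k=1}^mw^i_k(y_k-).
\]
A \emph{solution} on $[0,T]$ is a continuous function $Y\colon[0,T]\to\R_+^m$ satisfying \eqref{eq:TC}. More generally, given $\rho\ge0$, we call $Y\colon[0,T]\to\R^m_+$ a \emph{$\rho$--solution} if $Y^i=K_i\ast f_i$ for bounded measurable functions $f_i$ such that
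\[
\Theta_i(t)+F^-_i(Y_t)-\rho\le f_i(t)\le\Theta_i(t)+F_i(Y_t)+\rho\qquad\text{for a.e. }t\in[0,T].
\]
Every solution is a $0$--solution, and every $\rho$--solution is continuous.

\subsection{Comparison for irregular drivers}
Condition \ref{c:K} enters only through the next lemma, a form of the maximum principle for the completely positive kernels of Cl\'ement and Nohel \cite{CN}.
\begin{lemma}\label{l:max}
Let $f\colon\R\to\R$ be measurable, locally bounded and zero near $-\infty$, and let $D=K\ast f$. Suppose that $D\le0$ on $(-\infty,t_0]$ and that $f\le-\delta$ a.e.\ on $(t_0,t_1)$, where $\delta\ge0$. Then $D(t)\le-\delta\bar K(t-t_0)$ for $t\in[t_0,t_1]$.
\end{lemma}
\begin{proof}
Replacing $f$ by $f+\delta1_{(t_0,\infty)}$, we may assume $\delta=0$. The function $D$ is continuous and $(L\ast D)(t)=\int_{-\infty}^tf(s)\,\dd s$. Let $D_0=D1_{(t_0,\infty)}$ and $\Phi=L\ast D_0$. For $t>t_0$,
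\[
\Phi(t)=\int_{-\infty}^tf(s)\,\dd s+\int_{-\infty}^{t_0}\ell(t-s)\,|D(s)|\,\dd s .
\]
Both terms are nonincreasing on $(t_0,t_1]$. Moreover $\Phi=0$ on $(-\infty,t_0]$ and $\Phi(t_0+)=\ell_0D(t_0)\le0$. Hence $\Phi$ is nonincreasing on $(-\infty,t_1]$. Since $K\ge0$, the same is true of $K\ast\Phi=\int_{-\infty}^\cdot D_0(s)\,\dd s$. By continuity $D\le0$ on $[t_0,t_1]$.
\end{proof}

The driver does not depend on time. If two functions are compared after a time shift, it therefore takes essentially the same value for both at a point of contact. This is why no regularity is needed.
\begin{proposition}\label{p:comp}
Let $w$ satisfy Condition \ref{c:w}, let $\eps>0$, and let $\Theta,\widetilde\Theta$ be c\`adl\`ag functions with
\begin{equation}\label{eq:gap}
\Theta_i(t-)<\widetilde\Theta_i\big((t+\eps)-\big),\qquad t\in[0,T],\ i=1,\dots,m .
\end{equation}
Suppose that $Y^i=K_i\ast f_i$ on $[0,T]$ and $\widetilde Y^i=K_i\ast\widetilde f_i$ on $[0,T+\eps]$ are nonnegative, where $f_i,\widetilde f_i$ are bounded and measurable and satisfy
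\[
f_i\le\Theta_i+F_i(Y),\qquad\widetilde f_i\ge\widetilde\Theta_i+F_i^-(\widetilde Y)\qquad\text{a.e. on these intervals.}
\]
Then $Y_t<\widetilde Y_{t+\eps}$ for every $t\in[0,T]$.
\end{proposition}
\begin{proof}
For $t\le T$ put $D_t=Y_t-\widetilde Y_{t+\eps}$. Then $D^i=K_i\ast\varphi_i$ with $\varphi_i=f_i-\widetilde f_i(\cdot+\eps)$, and $D\le0$ on $(-\infty,0]$. Suppose that the claim fails. Let $t_0$ be the first time in $[0,T]$ at which some coordinate $D^i$ vanishes, so that $D\le0$ on $(-\infty,t_0]$. We show that
\begin{equation}\label{eq:limsup}
\operatorname*{ess\,lim\,sup}_{s\uparrow t_0}\ \varphi_i(s)\le\Theta_i(t_0-)-\widetilde\Theta_i\big((t_0+\eps)-\big).
\end{equation}

Assume first that $t_0>0$. For $s\in[0,t_0)$ we have $Y_s<\widetilde Y_{s+\eps}$. Hence $w^i_k(Y^k_s)\le w^i_k(\widetilde Y^k_{s+\eps}-)$ for $k\ne i$, by monotonicity. As $s\uparrow t_0$, the numbers $u=Y^i_s$ and $v=\widetilde Y^i_{s+\eps}$ satisfy $u<v$ and tend to the same limit $y$. Along $u<v\le y$, and along $y\le u<v$, the difference $w^i_i(u)-w^i_i(v-)$ tends to $0$. Along $u<y<v$ it tends to $w^i_i(y-)-w^i_i(y)\le0$. This gives \eqref{eq:limsup}.

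Assume now that $t_0=0$. Then $f_i(s)=0$ for $s<0$, and $\widetilde Y^i_{s+\eps}\to0$ as $s\uparrow0$. The terms $w^i_k$ with $k\neq i$ are nonnegative, so $\liminf_{s\uparrow0}F^-_i(\widetilde Y_{s+\eps})\ge w^i_i(0)\ge0$. Again \eqref{eq:limsup} holds.

By \eqref{eq:gap} and \eqref{eq:limsup} there are $\delta,\eta>0$ with $\varphi_i\le-\delta$ a.e.\ on $(t_0-\eta,t_0)$. Lemma \ref{l:max} yields $D^i_{t_0}\le-\delta\bar K_i(\eta)<0$, a contradiction.
\end{proof}

\section{The solution map of the time--change equation}\label{sec:map}
We can now prove the first main result.
\begin{theorem}\label{t:main}
Assume Conditions \ref{c:K} and \ref{c:w}.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:TC} has a nondecreasing solution $\Y=\Y(\Theta,w)$ on $\R_+$ which dominates every solution on every interval $[0,T]$. It is a measurable and nondecreasing function of $(\Theta,w)$.
\item[(ii)] Let $T,\eps>0$ and $\rho\ge0$ be such that $\Theta_i((t+\eps)-)-\Theta_i(t-)>\rho$ for all $t\in[0,T]$ and all $i$. Then every $\rho$--solution $\widetilde Y$ on $[0,T]$ satisfies
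\begin{equation}\label{eq:sandwich}
\Y_{t-\eps}\le\widetilde Y_t\le\Y_{t+\eps},\qquad t\in[0,T].
\end{equation}
\item[(iii)] If every $\Theta_i$ is strictly increasing, then $\Y$ is the only solution of \eqref{eq:TC}, and even the only $0$--solution. Its coordinates are strictly increasing.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For integers $n>C$ we define
\[
\Theta^n_i(t)=\Theta_i(t)+\frac{1+t}{n},\qquad w^{i,n}_k(y)=\sup_{z\ge0}\big\{w^i_k(z)-n|y-z|\big\},\quad y\ge0,
\]
and $w^{i,n}_k(y)=w^{i,n}_k(0)$ for $y<0$. These drivers are Lipschitz and satisfy Condition \ref{c:w}. They decrease to $w$, because a c\`adl\`ag function without negative jumps is upper semicontinuous. By Picard iteration, \eqref{eq:TC} with data $(\Theta^n,w^n)$ has a unique continuous $\R^m$--valued solution $Y^n$ on $\R_+$. We write $Y^{n,i}=K_i\ast f^n_i$, where $f^n_i$ is the right--continuous integrand in \eqref{eq:TC}.

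The solution $Y^n$ is nonnegative. Indeed, suppose that $t_0=\inf\{t:Y^{n,i}_t<0\}$ is finite. Then $Y^{n,i}_{t_0}=0$, so $f^n_i(t_0)\ge1/n$, and $f^n_i\ge0$ on some interval $(t_0,t_1)$. Lemma \ref{l:max}, applied to $-f^n_i$, shows that $Y^{n,i}\ge0$ on this interval. This contradicts the definition of $t_0$.

Let $Y$ be a solution on $[0,T]$ for any data bounded above by $(\Theta^n,w^n)$. We apply Proposition \ref{p:comp} with the driver $w^n$ and with both inputs equal to $\Theta^n$, and obtain
\begin{equation}\label{eq:dom}
Y_t\le Y^n_{t+\eps},\qquad t\in[0,T],\ \eps>0 .
\end{equation}
The choice $Y=Y^n$ shows that $Y^n$ is nondecreasing in time. The choice $Y=Y^{n+1}$, with $\eps\downarrow0$, shows that $Y^{n+1}\le Y^n$. Put $\Y=\lim_nY^n$. If $y_n\downarrow y$, then
\[
w^i_k(y)=\lim_nw^i_k(y_n)\le\liminf_nw^{i,n}_k(y_n)\le\limsup_nw^{i,n}_k(y_n)\le\inf_Nw^{i,N}_k(y)=w^i_k(y).
\]
Thus $f^n_i\to\Theta_i+F_i(\Y)$ pointwise, and the $f^n_i$ are locally bounded uniformly in $n$. By dominated convergence $\Y$ satisfies \eqref{eq:TC}; in particular it is continuous. Maximality and monotonicity in the data follow from \eqref{eq:dom}. Measurability follows from the construction.

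(ii) For the upper bound, apply Proposition \ref{p:comp} to the pair $(\widetilde Y,\Y)$, with inputs $\Theta+\rho$ and $\Theta$. The lower bound is trivial for $t\le\eps$. If $T>\eps$, apply the proposition on $[0,T-\eps]$ to the pair $(\Y,\widetilde Y)$, with inputs $\Theta$ and $\Theta-\rho$.

(iii) Take $\rho=0$ in (ii) and let $\eps\downarrow0$. Proposition \ref{p:comp}, applied to the pair $(\Y,\Y)$, gives strict monotonicity.
\end{proof}
\begin{rem}
Uniqueness for every driver requires some assumption on the input, as the example $K\equiv1$, $\Theta=0$, $w(y)=\sqrt y$ shows. For L\'evy drivers and adapted solutions no such assumption is needed, see Theorem \ref{t:levy}.
\end{rem}

We next draw two consequences on the dependence of $\Y$ on the data. The first one is quantitative.
\begin{corollary}\label{c:Lip}
Assume Conditions \ref{c:K} and \ref{c:w}, and suppose that $\Theta_i(t+s)-\Theta_i(t)\ge\theta s$ for all $i$ and $s,t\ge0$, where $\theta>0$. Let $\widetilde Y$ be a solution on $[0,T]$ for measurable data $(\widetilde\Theta,\widetilde w)$. If $R>|\Y_{T+\eps}|$ and
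\[
\rho:=\max_i\Big(\sup_{t\le T}|\Theta_i(t)-\widetilde\Theta_i(t)|+\sum_{k=1}^m\sup_{y\le R}|w^i_k(y)-\widetilde w^i_k(y)|\Big)<\theta\eps,
\]
then \eqref{eq:sandwich} holds. In particular, the passage times $\tau_i(y)=\inf\{t:\Y^i_t\ge y\}$ satisfy \eqref{eq:Lip}.
\end{corollary}
\begin{proof}
The function $\widetilde Y$ is a $\rho$--solution as long as $|\widetilde Y|\le R$. By the upper bound in \eqref{eq:sandwich}, $|\widetilde Y|$ cannot reach $R$ on $[0,T]$. So Theorem \ref{t:main}(ii) applies on the whole interval. To get \eqref{eq:Lip}, use this for all $T$ and all $\eps$ larger than the right side of \eqref{eq:Lip}.
\end{proof}

In the second consequence the approximating kernels need not satisfy Condition \ref{c:K}.
\begin{corollary}\label{c:cont}
Assume Conditions \ref{c:K} and \ref{c:w}, with strictly increasing inputs. Let $Y^n$ be nondecreasing solutions on $\R_+$ for nonnegative locally integrable kernels $K^n_i$ and for data $(\Theta^n,w^n)$ satisfying Condition \ref{c:w} with a common constant $C$. Suppose that $\bar K^n_i\to\bar K_i$ pointwise, $\Theta^n_i\to\Theta_i$ a.e., and $w^{i,n}_k\to w^i_k$ in the Skorokhod topology. Then $Y^n\to\Y$ locally uniformly.
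\end{corollary}
\begin{proof}
Choose $s>0$ with $C\sum_i\bar K_i(s)<1/2$. Split the integral in \eqref{eq:TC} at $t-s$. For $t\le T$ and large $n$ this gives
\[
|Y^n_t|\le C_T\big(1+|Y^n_{t-s}|\big)+\tfrac12|Y^n_t|,
\]
with $C_T$ independent of $n$. Hence the functions $Y^n$, and with them the integrands $f^n_i$ in \eqref{eq:TC}, are locally bounded uniformly in $n$.

Every subsequence has a further subsequence along which $Y^n\to Y$ pointwise, by Helly's theorem, and $f^n_i\to f_i$ weakly--$\ast$ on compact intervals. Since $\bar K^n_i\to\bar K_i$ locally uniformly, $1\ast Y^{n,i}=\bar K^n_i\ast f^n_i\to\bar K_i\ast f_i$. Thus the monotone function $Y^i$ agrees a.e., and then everywhere, with the continuous function $K_i\ast f_i$. By monotonicity the convergence $Y^n\to Y$ is locally uniform.

If $y_n\to y$, the limit points of $w^{i,n}_k(y_n)$ belong to $\{w^i_k(y-),w^i_k(y)\}$. Therefore $Y$ is a $0$--solution, and $Y=\Y$ by Theorem \ref{t:main}(iii).
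\end{proof}
\begin{rem}
The compensator of a marked Hawkes process with kernel $h$ solves $\Lambda=h\ast(\Theta+J(\Lambda))$, where $J$ is a compound Poisson process. Equivalently, it solves \eqref{eq:TC} with kernel $\sum_{n\ge1}h^{\ast n}$ and driver $J(y)-y$. Corollary \ref{c:cont} reduces scaling limits such as those in \cite{JR} to the convergence of this kernel and of this driver. It makes no use of the independence of the increments of $J$. It also shows that multi--factor approximations of $K$, driven by the same path, converge pathwise.
\end{rem}

\section{An expression for affine Volterra processes in terms of L\'evy paths}\label{sec:levy}
We now let the driver be random. The next condition is the admissibility condition of \cite{DFS} for the state space $\R^m_+$, with integrable large jumps and without killing.
\begin{Condition}\label{c:adm}
For $k=0,\dots,m$, the triplet $(b_k,A_k,\nu_k)$, taken with respect to the truncation function $h(\xi)=\xi$, is that of an integrable $\R^m$--valued L\'evy process without negative jumps whose coordinates $i\ne k$ are nondecreasing.
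\end{Condition}
In particular $A_0=0$ and $A_k=c_ke_ke_k^\top$ with $c_k\ge0$, where $e_k$ is the $k$--th basis vector. We fix a deterministic input $\Theta$ as in Condition \ref{c:w}, and we write $Y^0_t=t$ and $\bY=(Y^0,\dots,Y^m)$.

A \emph{weak solution} is a pair $(Y,Z)$ of adapted processes starting at $0$ on some stochastic basis, with the following properties. The process $Y$ is continuous and nondecreasing, $Z$ is a special semimartingale with characteristics
\begin{equation}\label{eq:char}
\sum_{k=0}^mb_kY^k_t,\qquad\sum_{k=0}^mA_kY^k_t,\qquad\sum_{k=0}^m\dd Y^k_t\,\nu_k(\dd\xi),
\end{equation}
and
\begin{equation}\label{eq:weak}
Y^i=K_i\ast(\Theta_i+Z^i),\qquad i=1,\dots,m .
\end{equation}
This is the integrated form of \eqref{eq:SVE} used in \cite{AJ}. If $X$ is an $\R^m_+$--valued solution of \eqref{eq:SVE} in the sense of \cite{BLP}, with these parameters and with $g^i_0=K_i\ast\dd\Theta_i$, then $Y=\int_0^\cdot X_s\,\dd s$ satisfies \eqref{eq:weak} by the stochastic Fubini theorem; see \cite[Remark 1]{BLP}.

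\begin{lemma}\label{l:mean}
For every weak solution, $\E[|Y_t|+\sup_{s\le t}|Z_s|]<\infty$. The function $\E[Y_\cdot]$ is the same for all weak solutions.
\end{lemma}
\begin{proof}
Let $\sigma_n=\inf\{t:|\bY_t|\ge n\}$ and $Z^*_t=\sup_{s\le t\wedge\sigma_n}|Z_s|$. We estimate the drift and the large jumps in $L^1$, and the rest of $Z$ by Doob's $L^2$ inequality. This gives
\begin{equation}\label{eq:sup}
\E[Z^*_t]\le C\big(1+t+\E[|Y_{t\wedge\sigma_n}|]\big),
\end{equation}
with $C$ independent of $n$. Since $\Theta_i+Z^*$ is nondecreasing, \eqref{eq:weak} yields $Y^i_{t\wedge\sigma_n}\le(K_i\ast(\Theta_i+Z^*))(t)$. Gronwall's lemma for integrable kernels now bounds $\E[|Y_{t\wedge\sigma_n}|]$ uniformly in $n$, and the first claim follows by monotone convergence.

Consequently $Z-\sum_kb_kY^k$ is a martingale. So $y=\E[Y_\cdot]$ satisfies $y^i=K_i\ast(\Theta_i+\sum_{k=0}^mb^i_ky^k)$, where $y^0(t)=t$. This linear equation has a unique locally bounded solution.
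\end{proof}

Let $w_0,\dots,w_m$ be independent L\'evy processes with the triplets of Condition \ref{c:adm}, and put $w=(w_1,\dots,w_m)$. By the law of large numbers, $(\Theta+w_0,w)$ satisfies Condition \ref{c:w} almost surely. We can therefore define
\begin{equation}\label{eq:rep}
Y=\Y(\Theta+w_0,w),\qquad Z_t=\sum_{k=0}^mw_k(Y^k_t).
\end{equation}
\begin{theorem}\label{t:levy}
Assume Conditions \ref{c:K} and \ref{c:adm}.
\begin{enumerate}
\item[(i)] The pair \eqref{eq:rep} is a weak solution.
\item[(ii)] Every weak solution is almost surely of the form \eqref{eq:rep}, for independent L\'evy processes $w_0,\dots,w_m$ defined on an extension of its probability space. In particular, uniqueness in law holds.
\item[(iii)] If a weak solution satisfies $Z=\sum_kw_k(Y^k)$ for given independent L\'evy processes with the above triplets, then $Y=\Y(\Theta+w_0,w)$ almost surely. If the $\Theta_i+w_0^i$ are strictly increasing, the time--change equation has no other solution, adapted or not.
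\end{enumerate}
\end{theorem}
\begin{proof}
(i) Equation \eqref{eq:weak} holds by definition, so we only need to find the characteristics of $Z$. For $u\in\R^{m+1}_+$ let $\mathcal G_u$ be the completed right--continuous multiparameter filtration generated by $\{w_k(r):r\le u_k,\ k=0,\dots,m\}$.

Fix $u$, and let $\bY'$ be defined like $\bY$ from the stopped paths $w_k(\cdot\wedge u_k)$. It is $\mathcal G_u$--measurable. Up to the first time at which one of $\bY,\bY'$ leaves the set $\{y:y<u\}$, each of them solves the equation of the other. By maximality they coincide up to that time. Hence the events $\{\bY_t<u\}$ and $\{\bY_{t\wedge\sigma_n}<u\}$, where $\sigma_n=\inf\{t:|\bY_t|\ge n\}$, are equal to the corresponding events for $\bY'$, and they belong to $\mathcal G_u$. By right--continuity, $\bY_t$ and $\bY_{t\wedge\sigma_n}$ are stopping times of $(\mathcal G_u)$. Lemma \ref{l:tc}(a) shows that $Z$ has the characteristics \eqref{eq:char}.

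(iii) The process $Y$ solves \eqref{eq:TC} path by path with data $(\Theta+w_0,w)$. Thus $Y\le\Y(\Theta+w_0,w)$. The two sides have the same finite mean, by (i) and Lemma \ref{l:mean}, and they are continuous. So they are indistinguishable. The last statement is Theorem \ref{t:main}(iii).

(ii) This follows from Lemma \ref{l:tc}(b) and (iii).
\end{proof}
\begin{rem}
There is no conflict with \cite{Hub,Neu}. For \eqref{eq:RH} the driver is built from the Brownian motion $B$ given by $B_{Y_t}=\int_0^t\sqrt{X_s}\,\dd W_s$. Two different solutions with the same $W$ have different processes $B$.
\end{rem}

\section{Existence of trajectories}\label{sec:traj}
The clock always exists. It remains to decide when it is the integral of a process $X$. For $i=1,\dots,m$ define
\[
\Psi_i(u)=\frac{c_i}{2}u^2+\int\big(e^{-u\xi_i}-1+u\xi_i\big)\,\nu_i(\dd\xi),\qquad u\ge0 .
\]
\begin{theorem}\label{t:traj}
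Assume Conditions \ref{c:K} and \ref{c:adm}. Let $(Y,Z)$ be a weak solution and fix $i\in\{1,\dots,m\}$.
\begin{enumerate}
\item[(i)] If $\Psi_i(K_i)\in L^1_\loc(\R_+)$, then $Y^i$ is almost surely absolutely continuous, and its derivative satisfies
\[
X^i=K_i\ast\dd\Theta_i+K_i\ast\dd Z^i,\qquad\mathbb P\otimes\dd t\text{--a.e.}
\]
\item[(ii)] Otherwise, the measure $\dd Y^i$ is almost surely singular with respect to the Lebesgue measure.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{t:levy} we may use the representation \eqref{eq:rep}. We drop the index $i$ and write
\[
Y=K\ast(U+bY+M),\qquad U=\Theta_i+\sum_{k\ne i}w^i_k(Y^k),\quad b=b^i_i,\quad M=w^i_i(Y^i)-bY^i .
\]
The process $U$ is nondecreasing and integrable. By Lemma \ref{l:tc}(a), $M$ is a local martingale without negative jumps, whose characteristics are those of the centered process $w^i_i$ run with the clock $Y$. The estimate that gave \eqref{eq:sup} shows that $\sup_{s\le t}|M_s|$ is integrable.

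(i) The process $U+bY$ has finite variation, so its convolution with $K$ is absolutely continuous, with derivative $K\ast(\dd U+b\,\dd Y)$. To treat $M$, let $\kappa\ge0$ be a bounded measurable function. We estimate in $L^1$ the jumps with $\kappa(t-s)\Delta M_s>1$, and the remaining part in $L^2$. Since $x^2\wedge x\le e\,(e^{-x}-1+x)$ for $x\ge0$, we get
\begin{equation}\label{eq:L1}
\E\Big|\int_0^t\kappa(t-s)\,\dd M_s\Big|\le6\big(\sqrt{q(t)}+q(t)\big),\qquad q(t)=\E\int_0^t\Psi\big(\kappa(t-s)\big)\,\dd Y_s .
\end{equation}
Moreover $\int_0^Tq(t)\,\dd t\le\E[Y_T]\int_0^T\Psi(\kappa(s))\,\dd s$.

Take $\kappa=K\wedge n'-K\wedge n$ with $n<n'$. By dominated convergence, the stochastic convolutions $(K\wedge n)\ast\dd M$ form a Cauchy sequence in $L^1(\Omega\times[0,T])$. Their limit is $K\ast\dd M$. The stochastic Fubini theorem for bounded integrands gives $1\ast((K\wedge n)\ast\dd M)=(K\wedge n)\ast M$. Letting $n\to\infty$ we find $1\ast(K\ast\dd M)=K\ast M$, which proves (i).

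(ii) Let $X$ be the density of the absolutely continuous part of $\dd Y$. We first show that, with no assumption on $\Psi(K)$,
\begin{equation}\label{eq:finite}
\int_0^t\Psi\big(K(t-s)\big)X_s\,\dd s<\infty,\qquad\mathbb P\otimes\dd t\text{--a.e.}
\end{equation}
Fix a point $t>0$ at which the nondecreasing function $G=K\ast\E[U+|b|Y]$ is differentiable. For $\eps\in(0,1)$ put $\kappa_\eps(r)=(\bar K(r)-\bar K(r-\eps))/\eps$. For $r\le t$ put
\[
V_r=\int_0^r\kappa_\eps(t-s)\,\dd M_s,\qquad Q^\eps_r=\int_0^r\Psi\big(\kappa_\eps(t-s)\big)\,\dd Y_s .
\]
The process $V$ is a centered martingale, and integration by parts gives
\[
0\le\frac{Y_t-Y_{t-\eps}}{\eps}=V_t+\int_{[0,t]}\kappa_\eps(t-s)\,(\dd U_s+b\,\dd Y_s).
\]
Therefore $\E|V_t|=2\,\E[V_t^-]\le2\,(G(t)-G(t-\eps))/\eps\le C_t$, uniformly in $\eps$.

Let $\sigma$ be the exit time of $V$ from $(-\lambda,\lambda)$. By Doob's inequality $\mathbb P(\sigma\le t)\le C_t/\lambda$. By It\^o's formula, $e^{-V}-\int_0^\cdot e^{-V_{s-}}\,\dd Q^\eps_s$ is a local martingale. As $V$ has no negative jumps, $e^{-V}\le e^\lambda$ on $[0,\sigma]$, while $e^{-V_{s-}}\ge e^{-\lambda}$ there. Hence $\E[Q^\eps_{t\wedge\sigma}]\le e^{2\lambda}$ and
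\[
\mathbb P(Q^\eps_t>x)\le\frac{C_t}{\lambda}+\frac{e^{2\lambda}}{x},\qquad x,\lambda>0 .
\]
So the family $(Q^\eps_t)_\eps$ is tight, and $\liminf_nQ^{1/n}_t<\infty$ almost surely. Since $\kappa_{1/n}\to K$ a.e., Fatou's lemma gives \eqref{eq:finite}.

Suppose now that $\dd Y$ is not almost surely singular. Then there is a path for which \eqref{eq:finite} holds for a.e.\ $t$, and for which $X$ is bounded away from $0$ on a bounded set $E$ of positive Lebesgue measure. Fix $s_0\ge0$. Since $\Psi(K)\ast1_E$ is finite a.e., it is bounded on some set $E'\subset E+s_0$ of positive measure. Integrating over $E'$ we obtain
\[
\int_0^\infty\Psi\big(K(s)\big)\,\mathrm{Leb}\big(E'\cap(E+s)\big)\,\dd s<\infty .
\]
The second factor is continuous in $s$ and positive at $s_0$. Thus $\Psi(K)$ is integrable near every $s_0\ge0$, and the proof is complete.
\end{proof}
\begin{rem}
Since $\Psi_i(u)\le C(1+u^2)$, condition \eqref{eq:crit} holds whenever $K_i\in L^2_\loc$. For $K_i(t)=t^{H-1/2}$ with $H\in(-1/2,0]$, it holds if and only if $c_i=0$ and
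\[
\int_{\{0<\xi_i\le1\}}\xi_i^2\log(1/\xi_i)\,\nu_i(\dd\xi)<\infty\quad(H=0),\qquad\int_{\{\xi_i\le1\}}\xi_i^{2/(1-2H)}\,\nu_i(\dd\xi)<\infty\quad(H<0).
\]
So pure--jump affine Volterra processes can have trajectories well beyond the range of square--integrable kernels.
\end{rem}

\section{The $1$--dimensional rough square root process}\label{sec:example}
Let $m=1$ and $\alpha=H+1/2\in(0,1)$. Given $x_0\ge0$, $b\in\R$, $\theta,\sigma>0$ and a Brownian motion $B$, we take
\[
K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad\Theta(t)=\frac{x_0t^{1-\alpha}}{\Gamma(2-\alpha)}+\theta t,\qquad w(y)=by+\sigma B_y .
\]
Here $\ell_0=0$ and $\ell(t)=t^{-\alpha}/\Gamma(1-\alpha)$. Put $Y=\Y(\Theta,w)$. If $H>0$, then $Y$ is the integrated variance of the model \eqref{eq:RH}. If $H\le0$, then $Y$ is singular, and it is the clock of the hyper--rough model of \cite{JR}. In both cases the price is
\[
S_t=S_0\,e^{p(Y_t)},\qquad p(y)=-\tfrac12y+\varrho B_y+\sqrt{1-\varrho^2}\,B^\perp_y,
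\]
where $\varrho\in[-1,1]$ and $B^\perp$ is an independent Brownian motion. By Corollary \ref{c:cont}, the pair $(Y,S)$ is a continuous function of $(B,B^\perp)$ for locally uniform convergence, on every set of paths $B$ with a common linear upper bound.

We first turn Corollary \ref{c:Lip} into an algorithm. For $\eta\in(0,1)$ let
\[
\delta=2\sigma\sqrt{\eta\log(1/\eta)},\qquad\lambda=\delta/\eta,\qquad\xi_k=\big(\delta+w(k\eta)-w((k-1)\eta)\big)^+,\quad k\ge1 .
\]
Let $K_\lambda\ge0$ be the kernel with $K_\lambda+\lambda K\ast K_\lambda=K$. In terms of the Mittag--Leffler function, $\bar K_\lambda(t)=(1-E_\alpha(-\lambda t^\alpha))/\lambda$. Define recursively
\begin{equation}\label{eq:scheme}
Y^\eta_t=(K_\lambda\ast\Theta)(t)+\sum_{k:\,t_k\le t}\xi_k\,\bar K_\lambda(t-t_k),\qquad t_k=\inf\{t:Y^\eta_t\ge k\eta\},
\end{equation}
and $S^\eta=S_0\,e^{p(Y^\eta)}$. Each step uses one Gaussian increment and the root of an explicit increasing function. The number of steps up to time $T$ is $\lfloor Y^\eta_T/\eta\rfloor$.
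\begin{theorem}\label{t:scheme}
Let $H\in(-1/2,1/2)$, $T>0$ and $\eps_\eta=6\sigma\theta^{-1}\sqrt{\eta\log(1/\eta)}$. Almost surely, for all sufficiently small $\eta$ and every $t\in[0,T]$, there is $t'\ge0$ with
\[
|t'-t|\le\eps_\eta\qquad\text{and}\qquad(Y^\eta_t,S^\eta_t)=(Y_{t'},S_{t'}).
\]
If $H>0$, then $\sup_{t\le T}|Y^\eta_t-Y_t|=O\big(\sqrt{\eta\log(1/\eta)}\big)$ almost surely.
\end{theorem}
\begin{proof}
Let $J(y)=\sum_{1\le k\le y/\eta}\xi_k$ and $w^\eta(y)=J(y)-\lambda y$. Equation \eqref{eq:TC} with driver $w^\eta$ reads $Y+\lambda K\ast Y=K\ast(\Theta+J(Y))$, which is equivalent to $Y=K_\lambda\ast(\Theta+J(Y))$. Its unique solution is nondecreasing by Theorem \ref{t:main}, so it is given by \eqref{eq:scheme}.

Let $R=Y_{T+1}+1$. By L\'evy's modulus of continuity, almost surely and for all small $\eta$, the oscillation of $w$ on each subinterval of $[0,R]$ of length $\eta$ is at most $\delta$. The positive part in the definition of $\xi_k$ can then be dropped for $k\eta\le R$. So for $y\le R$ and $k=\lfloor y/\eta\rfloor$ we have $w^\eta(y)=w(k\eta)-\delta\,(y/\eta-k)$. Hence
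\[
\sup_{y\le R}|w^\eta(y)-w(y)|\le2\delta<\theta\eps_\eta .
\]
Corollary \ref{c:Lip} gives $Y_{t-\eps_\eta}\le Y^\eta_t\le Y_{t+\eps_\eta}$, and the first claim follows from the continuity of $Y$. For $H>0$ the derivative of $Y$ has a continuous version \cite{ALP}, which gives the second claim.
\end{proof}

The comparison principle also reveals a convexity that is not visible in the Riccati--Volterra equation.
\begin{proposition}\label{p:convex}
For every $y>0$, the passage time $\tau(y)=\inf\{t:\Y_t(\Theta,w)\ge y\}$ is a convex function of $w$ on the set of continuous drivers satisfying Condition \ref{c:w}. In particular, the event $\{Y_T\ge y\}$ is a convex set of Brownian paths.
\end{proposition}
\begin{proof}
Put $f=\Theta+w(\Y)$. The solution $\Y$ is strictly increasing. It is also unbounded, since otherwise $f$, and with it $K\ast f$, would tend to infinity. So $\tau$ is an increasing homeomorphism of $\R_+$.

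From $\ell\ast\Y=1\ast f$ we get $\ell\ast\dd\Y=f$ a.e. The left side is lower semicontinuous by Fatou's lemma, and $f$ is continuous. Hence $\ell\ast\dd\Y\le f$ everywhere, that is,
\begin{equation}\label{eq:convex}
\int_0^y\ell\big(\tau(y)-\tau(z)\big)\,\dd z\le\Theta\big(\tau(y)\big)+w(y),\qquad y\ge0 .
\end{equation}
As $\ell$ is convex and $\Theta$ is concave, \eqref{eq:convex} also holds for any convex combination $(\widehat\tau,\widehat w)$ of two such pairs $(\tau,w)$.

Let $\widehat Y$ be the inverse of $\widehat\tau$ and put $\widehat f=\ell\ast\dd\widehat Y$. Then $\widehat Y=K\ast\widehat f$ and $0\le\widehat f\le\Theta+\widehat w(\widehat Y)$. Proposition \ref{p:comp}, with $\eps\downarrow0$, gives $\widehat Y\le\Y(\Theta,\widehat w)$. Thus the passage times for the driver $\widehat w$ are at most $\widehat\tau$.
\end{proof}

\appendix
\section{Time--changed L\'evy processes}\label{ap}
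The following facts are versions of results of Kurtz and Knight; see \cite[Chapter 6]{EK} and \cite{Kal}. We include the arguments in the form needed above. Assume Condition \ref{c:adm}, and let $\chi_k$ be the characteristic exponent of the $k$--th triplet, so that $\E[e^{\mathrm iv^\top w_k(y)}]=e^{y\chi_k(v)}$. Let $\bY$ be continuous and nondecreasing, with $\bY_0=0$ and $Y^0_t=t$, and put $\sigma_n=\inf\{t:|\bY_t|\ge n\}$.
\begin{lemma}\label{l:tc}
\begin{enumerate}
\item[(a)] Let $w_k$ and $(\mathcal G_u)$ be as in Section \ref{sec:levy}, and suppose that all $\bY_t$ and $\bY_{t\wedge\sigma_n}$ are stopping times of $(\mathcal G_u)$. Then, in the usual augmentation of $(\mathcal G_{\bY_t})_{t\ge0}$, each $w_k(Y^k)$ is a special semimartingale whose characteristics are the $k$--th terms in \eqref{eq:char}. Their sum has the characteristics \eqref{eq:char}.
\item[(b)] Conversely, let $\bY$ be adapted and let $Z$ be a special semimartingale with $Z_0=0$ and characteristics \eqref{eq:char}. On an extension of the probability space there are independent L\'evy processes $w_k$, with triplets $(b_k,A_k,\nu_k)$, such that $Z=\sum_kw_k(Y^k)$.
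\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $v_0,\dots,v_m\in\R^m$, the field
\[
N_u=\prod_{k=0}^m\exp\big(\mathrm iv_k^\top w_k(u_k)-u_k\chi_k(v_k)\big),\qquad u\in\R^{m+1}_+,
\]
is a right--continuous martingale which is bounded on bounded sets. The optional sampling theorem for directed index sets \cite[Theorem 8.7, Chapter 2]{EK} states that $\E[N_{S'}\,|\,\mathcal G_S]=N_S$ for bounded stopping times $S\le S'$. Hence $N_{\bY_t}$ is a local martingale, localized by $(\sigma_n)$. These exponential local martingales identify the characteristics of the vector $(w_k(Y^k))_k$, see \cite[Section 2d, Chapter II]{JS}. The claim follows.

(b) On an extension, we give each jump $(s,\xi)$ of $Z$ a random label in $\{0,\dots,m\}$. The labels are drawn with auxiliary independent variables, and the label $k$ has probability equal to the predictable density of $\dd Y^k_s\,\nu_k(\dd\xi)$ with respect to the sum of these measures. The jumps with label $k$ then have compensator $\dd Y^k_s\,\nu_k(\dd\xi)$. Let $Z^{(k)}$ be their compensated sum, plus $b_kY^k$, plus, if $k\ge1$, the $k$--th coordinate of the continuous martingale part of $Z$ times $e_k$. Then $Z=\sum_kZ^{(k)}$. The $Z^{(k)}$ have no common jumps, their continuous martingale parts are orthogonal, and their characteristics are the terms in \eqref{eq:char}.

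The process $Z^{(k)}$ is constant on every closed interval on which $Y^k$ is constant, and it converges at infinity on $\{Y^k_\infty<\infty\}$. So $Z^{(k)}=w_k(Y^k)$ for a c\`adl\`ag process $w_k$. If $Y^k_\infty$ is finite, we continue $w_k$ beyond it with an independent L\'evy process having the $k$--th triplet. For left--continuous step functions $v_k$ with compact support,
\[
\exp\sum_{k=0}^m\Big(\mathrm i\int_0^tv_k(Y^k_s)^\top\dd Z^{(k)}_s-\int_0^{Y^k_t}\chi_k\big(v_k(y)\big)\,\dd y\Big)
\]
is a bounded local martingale. We let $t\to\infty$ and integrate out the continuations, which gives
\[
\E\Big[\exp\Big(\mathrm i\sum_{k=0}^m\int_0^\infty v_k^\top\,\dd w_k\Big)\Big]=\exp\Big(\sum_{k=0}^m\int_0^\infty\chi_k\big(v_k(y)\big)\,\dd y\Big).
\]
Therefore the $w_k$ are independent L\'evy processes with the required triplets.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJ} E. Abi Jaber, Weak existence and uniqueness for affine stochastic Volterra equations with $L^1$--kernels, Bernoulli 27 (2021).
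\bibitem{AA} E. Abi Jaber, E. Attal, Simulating integrated Volterra square--root processes and Volterra Heston models via inverse Gaussian, preprint (2025).
\bibitem{ALP} E. Abi Jaber, M. Larsson, S. Pulido, Affine Volterra processes, Ann. Appl. Probab. 29 (2019).
\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991).
\bibitem{BLP} A. Bondi, G. Livieri, S. Pulido, Affine Volterra processes with jumps, Stochastic Process. Appl. 168 (2024). Numbering refers to the arXiv version of March 2022.
\bibitem{BO} P. J. Bushell, W. Okrasi\'nski, Uniqueness of solutions for a class of non--linear Volterra integral equations with convolution kernel, Math. Proc. Cambridge Philos. Soc. 106 (1989).
\bibitem{CPU1} M. E. Caballero, J. L. P\'erez Garmendia, G. Uribe Bravo, A Lamperti--type representation of continuous--state branching processes with immigration, Ann. Probab. 41 (2013).
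\bibitem{CPU2} M. E. Caballero, J. L. P\'erez Garmendia, G. Uribe Bravo, Affine processes on $\R^m_+\times\R^n$ and multiparameter time changes, Ann. Inst. Henri Poincar\'e Probab. Stat. 53 (2017).
\bibitem{CN} Ph. Cl\'ement, J. A. Nohel, Asymptotic behavior of solutions of nonlinear Volterra equations with completely positive kernels, SIAM J. Math. Anal. 12 (1981).
\bibitem{CT} C. Cuchiero, J. Teichmann, Generalized Feller processes and Markovian lifts of stochastic Volterra processes: the affine case, J. Evol. Equ. 20 (2020).
\bibitem{DF} D. A. Dawson, K. Fleischmann, A super--Brownian motion with a single point catalyst, Stochastic Process. Appl. 49 (1994).
\bibitem{DFS} D. Duffie, D. Filipovi\'c, W. Schachermayer, Affine processes and applications in finance, Ann. Appl. Probab. 13 (2003).
\bibitem{ER} O. El Euch, M. Rosenbaum, The characteristic function of rough Heston models, Math. Finance 29 (2019).
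\bibitem{EK} S. N. Ethier, T. G. Kurtz, Markov Processes: Characterization and Convergence, Wiley, 1986.
\bibitem{GLS} G. Gripenberg, S.--O. Londen, O. Staffans, Volterra Integral and Functional Equations, Cambridge University Press, 1990.
\bibitem{Hub} F. Huber, Pathwise non--uniqueness of the rough CIR and the rough Heston model, arXiv:2612.01310 (2026).
\bibitem{JS} J. Jacod, A. N. Shiryaev, Limit Theorems for Stochastic Processes, 2nd ed., Springer, 2003.
\bibitem{JR} P. Jusselin, M. Rosenbaum, No--arbitrage implies power--law market impact and rough volatility, Math. Finance 30 (2020).
\bibitem{Kal} J. Kallsen, A didactic note on affine stochastic volatility models, in: From Stochastic Calculus to Mathematical Finance, Springer, 2006.
\bibitem{Lam} J. Lamperti, Continuous state branching processes, Bull. Amer. Math. Soc. 73 (1967).
\bibitem{McC} R. McCrickerd, On spatially irregular ordinary differential equations and a pathwise volatility modelling framework, PhD thesis, Imperial College London, 2021.
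\bibitem{MS} L. Mytnik, T. S. Salisbury, Uniqueness for Volterra--type stochastic integral equations, arXiv:1502.05513 (2015).
\bibitem{Neu} E. Neuman, Pathwise nonuniqueness in the rough Heston model, arXiv:2612.02277 (2026).
\bibitem{RTY} A. Richard, X. Tan, F. Yang, Discrete--time simulation of stochastic Volterra equations, Stochastic Process. Appl. 141 (2021).
\bibitem{XZ} J. Xiong, J. Zheng, Pathwise nonuniqueness for fractional Volterra equations in the subcritical regime, arXiv:2612.05782 (2026).
\bibitem{Zit} G. \v{Z}itkovi\'c, A superprocess--based approach to rough CIR processes and Feller random measures, arXiv:2610.05675 (2026).
\end{thebibliography}
\end{document}
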